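\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Almost all constraint satisfaction functions\\ of arity at least three are unate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(q,k)$-function is the indicator of the solution set of a system of $k$-ary constraints on $n$ variables, each taking $q$ values. It is unate if the system can be chosen so that every variable has a value occurring in no forbidden tuple. Bollob\'as, Brightwell and Leader conjectured that almost all such functions are unate when $q=2$, and this is now a theorem. We settle the question for every finite domain. For $k\ge3$ almost all $(q,k)$-functions are unate, and their number is asymptotic to $q^n2^{(q-1)^k\binom nk}$. For $k=2$ and $q\ge3$ almost none are unate. In that case too we find the typical structure and an asymptotic formula, which is larger by a factor $2^{(1/8+o(1))\log_2^2n}$.

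The proof rests on an entropy version of the Bollob\'as set-pair inequality and on the stability method.
\end{abstract}

\section{Introduction}

A class defined by local restrictions is often dominated by its most obvious subclass. The model result is the theorem of Erd\H os, Kleitman and Rothschild \cite{EKR} that a typical triangle-free graph is bipartite. In this paper we decide when the corresponding statement holds for solution sets of constraint satisfaction problems.

The Boolean case has been studied extensively. Bollob\'as, Brightwell and Leader \cite{BBL} proved that there are $2^{(1+o(1))\binom n2}$ $2$-SAT functions of $n$ variables. They conjectured that for each fixed $k\ge2$ almost all $k$-SAT functions are unate, that is, monotone after some variables are negated. Allen \cite{Allen} proved this for $k=2$. Ilinca and Kahn gave another proof \cite{IK2} and settled $k=3$ \cite{IK3}. Dong, Mani and Zhao \cite{DMZ} reduced the conjecture to a Tur\'an problem for partially directed hypergraphs and settled $k=4$. Balogh, Dong, Lidick\'y, Mani and Zhao \cite{BDLMZ} completed the proof for all $k$.

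Constraint networks have been studied over arbitrary finite domains since the work of Montanari \cite{Mon}, and it is natural to ask how many relations they can express. For domains with three or more elements we know of no earlier result that determines even the logarithm of this number asymptotically. The extremal problem is no longer one about partially directed hypergraphs, and for binary constraints its answer has a different form.

Fix $q,k\ge2$ and let $Q=\{0,\dots,q-1\}$. A {\em literal} is a pair $(v,a)$, where $v\in[n]$ is a variable and $a\in Q$. A {\em clause} is a set of $k$ literals on distinct variables, which we regard as a forbidden partial assignment. A {\em formula} is a set of clauses. An {\em assignment} consists of one literal of each variable, and it is a {\em solution} if it contains no clause of the formula. A {\em $(q,k)$-function} is the indicator of the set of solutions of a formula. Let $f_{q,k}(n)$ be the number of these functions. All logarithms are to base $2$, and
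\[
N:=(q-1)^k\binom nk .
\]
A formula is {\em unate} if every variable has a {\em safe} value, one that occurs in no clause. A function is unate if some unate formula defines it. Unate formulas show that $\log f_{q,k}(n)\ge N$, while the trivial upper bound is $q^k\binom nk$. Our main result is the following.

\begin{theorem}\label{main}
Let $q\ge2$ and $k\ge3$. Then almost all $(q,k)$-functions are unate. In fact there is a $c>0$ such that
\[
f_{q,k}(n)=\bigl(1+O(2^{-cn})\bigr)\,q^n\,2^{(q-1)^k\binom nk}.
\]
\end{theorem}

To see why $k=2$ is different, let $q=3$. If a variable $v$ has a safe value, then a literal of another variable may forbid any of four sets of values of $v$. There are also four choices if it may forbid at most one of the three values, and under this rule two literals still leave a value for $v$.

Accordingly, call a family $\cD$ of subsets of $Q$ a {\em type} if it is closed under taking subsets, has $2^{q-1}$ members, and no $k$ of its members, not necessarily distinct, cover $Q$. A value $a$ is {\em essential} if $S\in\cD$ and $S\cup\{a\}\notin\cD$ for some $S$. Let $z(\cD)$ be the number of essential values.

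\begin{theorem}\label{binary}
Let $q\ge2$ and $k=2$. There is a $c>0$ such that
\[
f_{q,2}(n)=\bigl(1+O(2^{-cn})\bigr)\,2^{(q-1)^2\binom n2}\sum_{\cD_1,\dots,\cD_n}\ \prod_{u<v}2^{-(z(\cD_u)-1)(z(\cD_v)-1)},
\]
where each $\cD_v$ ranges over all types. If $q\ge3$, then the sum is $q^n2^{(1/8+o(1))\log^2n}$, so almost no $(q,2)$-function is unate.
\end{theorem}

For $q=2$ the asymptotic formulas are those of \cite{Allen,IK3,DMZ,BDLMZ}. Our proof does not use these results.

\section{Outline of the proof}

Implicit constants may depend on $q$ and $k$. We write $A+x$ and $A-x$ for adding and deleting an element. A {\em ridge} is a set of $k-1$ literals on distinct variables, so a clause contains $k$ ridges. For a formula $\Phi$ and a set $W$ of variables, $\Phi[W]$ is the set of clauses of $\Phi$ all of whose variables lie in $W$.

A {\em witness} for $c\in\Phi$ is an assignment that contains $c$ and no other clause of $\Phi$. A formula is {\em minimal} if each of its clauses has a witness. Every $(q,k)$-function is defined by a minimal formula, so for the upper bounds it is enough to count minimal formulas. Minimality is inherited by subformulas and by restrictions to subsets of the variables.

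A type contains exactly one set from each complementary pair, and membership in it depends only on the essential values. The {\em simple} type with safe value $a$ consists of all subsets of $Q-a$, and it has $z=1$. It is easy to check that every other type has $z\ge3$. For $k=2$ and $q\ge3$, the sets containing at most one of three given values form a type with $z=3$.

If $k\ge3$, then all types are simple. Indeed, for $S,S'\in\cD$ the complement of $S\cup S'$ is not in $\cD$, so $S\cup S'\in\cD$. Thus $\cD$ is a power set.

A {\em typing} $\bD$ gives each variable $v$ a type $\cD_v$. A set $F$ of clauses on a $k$-set $e$ of variables is {\em standard} if
\begin{itemize}
\item[(S1)] $\{a:\rho+(v,a)\in F\}\in\cD_v$ for every $v\in e$ and every ridge $\rho$ on $e-v$, and
\item[(S2)] no clause of $F$ contains two essential literals.
\end{itemize}
Let $\cS_e$ be the family of standard sets on $e$. If all variables of $e$ are simple, then standard just means that no safe value is used, and $\log|\cS_e|=(q-1)^k$. If $k=2$, $e=\{u,v\}$ and $z_v=z(\cD_v)$, then
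\begin{align*}
\log|\cS_e|&=(q-z_u)(q-z_v)+(q-z_u)(z_v-1)+(q-z_v)(z_u-1)\\
&=(q-1)^2-(z_u-1)(z_v-1).
\end{align*}
Put
\[
M(\bD):=\sum_e\log|\cS_e|,\qquad S(n):=\sum_{\bD}2^{M(\bD)}.
\]
The formulas in Theorems \ref{main} and \ref{binary} both say that $f_{q,k}(n)=(1+O(2^{-cn}))S(n)$.

A {\em defect} of $\Phi$ is a $k$-set $e$ with $\Phi[e]\notin\cS_e$. A formula without defects is {\em standard}. A typing is {\em optimal} for $\Phi$ if it minimizes the number of defects.

The lower bound is proved in Section \ref{seclower}. The upper bound is split into the next two theorems, which are proved in Sections \ref{secstab} and \ref{secclean}.

\begin{theorem}\label{stab}
For every $\eps>0$ there is a $\nu>0$ such that, for large $n$, all but at most $2^{N-\nu n^k}$ minimal formulas have an assignment that meets at most $\eps n^k$ of their clauses.
\end{theorem}

\begin{theorem}\label{clean}
There are $\eps_0,c>0$ such that the following holds for large $n$. Let $\bD$ be a typing with at most $\eps_0n$ non-simple variables. Then there are at most $2^{M(\bD)-cn}$ minimal formulas for which $\bD$ is optimal and the number of defects is positive and less than $\eps_0n^k$.
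\end{theorem}

The scheme of proving a rough structure theorem, fixing an optimal partition, and then excluding bad vertices and bad edges is that of Balogh, Bollob\'as and Simonovits \cite{BBS} and, for triple systems, of Balogh and Mubayi \cite{BM}. Minimal formulas are used as in \cite{IK3,DMZ}.

The main new ingredient is Lemma \ref{extremal}. Its proof develops Katona's permutation proof \cite{Kat} of the set-pair inequality of Bollob\'as \cite{Bol}. Ellis \cite{Ellis} used that inequality to bound the size of an irredundant family of subcubes, which is the number of clauses of a minimal Boolean formula. We have to bound an entropy instead.

\section{Lower bound in Theorems \ref{main} and \ref{binary}}\label{seclower}

\begin{lemma}\label{lower}
At least $(1-2^{-\Omega(n)})S(n)$ functions are defined by formulas that are standard for exactly one typing.
\end{lemma}

\begin{proof}
Let $\Phi$ be standard, and let $c$ be any clause, not necessarily in $\Phi$. For a variable $v$ outside $c$, the $k$ ridges of $c$ forbid $k$ members of $\cD_v$. These remain in $\cD_v$ when all inessential values are added to them, so some essential value of $v$ lies in none of them. Extend $c$ to an assignment by such values. By their choice and by (S2), this assignment contains no clause of $\Phi$ other than possibly $c$. Hence $c\notin\Phi$ if and only if $c$ extends to a solution. So distinct standard formulas define distinct functions, whatever their typings.

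Typings with more than $n/2$ non-simple variables contribute at most $2^{N-\Omega(n^2)}$ to $S(n)$. Fix any other typing, and choose a standard formula uniformly at random. Let $S\in\cD_v$. Each $k$-set through $v$ whose other variables are simple exhibits $S$ as one of the sets in (S1) with probability bounded away from zero, and these events are independent. So with probability $1-2^{-\Omega(n)}$, every $S\in\cD_v$ is exhibited at every $v$. As all types have the same size, the formula then determines the typing.
\end{proof}

\section{Templates}

We need a tool that replaces a large family of formulas by a product family. It will be used twice, so we allow a set $R$ of {\em root} variables with $|R|\le1$. Put $r=k-|R|$. In this section formulas live on $V\cup R$ and every clause involves $R$. We write $\Phi[W]$ for $\Phi[W\cup R]$. Let $\cP$ be a class of such formulas that is closed under deleting clauses and under deleting or renaming non-root variables.

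A {\em template} $T$ on $V$ gives each $r$-set $e\subset V$ a non-empty family $\cF_e$ of sets of clauses on $e\cup R$, closed under taking subsets. Its {\em entropy} is $h(T)=\sum_e\log|\cF_e|$. A {\em realization} is a formula with $\Phi[e]\in\cF_e$ for all $e$. A clause is {\em possible} if it belongs to a realization.

A {\em blow-up} of $T$ replaces each variable of $V$ by one or more copies. It puts a copy of $\cF_e$ on each copy of $e$, and $\{\emptyset\}$ on all other $r$-sets. We call $T$ {\em admissible} if all realizations of all its blow-ups lie in $\cP$.

The next lemma could also be obtained from regularity or container methods. We use the fact that conditioning on a few random variables nearly removes correlations; see for example \cite{RT}.

\begin{lemma}\label{template}
For infinitely many $n$, let $\cA_n$ be a non-empty family of formulas with $|V|=n$. Suppose that for each fixed $s$ the proportion of $s$-sets $W$ with $\Phi[W]\notin\cP$ is $o(1)$, uniformly for $\Phi\in\cA_n$. Then there are templates $T_n$ and formulas $\Phi_n\in\cA_n$ such that
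\begin{itemize}
\item[(i)] $h(T_n)\ge\log|\cA_n|-o(n^r)$;
\item[(ii)] $\Phi_n[e]\in\cF_e$ for all but $o(n^r)$ sets $e$;
\item[(iii)] for each fixed $t$, a random $t$-set induces an admissible template with probability $1-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\Phi\in\cA_n$ and an ordering of $V$ uniformly and independently. Let $\Pi_i$ record the first $i$ variables, together with $\Phi[e']$ for all $r$-sets $e'$ that meet them. Let $e$ consist of the last $r$ variables, and put $a_i=H(\Phi[e]\mid e,\Pi_i)$, where $H$ denotes entropy. The $a_i$ are non-increasing and lie in $[0,q^k]$. So there is an $i\le\sqrt n$ with $a_i-a_{i+\lfloor n^{1/4}\rfloor}=o(1)$. Put $\Pi=\Pi_i$.

Let $W$ be a random $s$-set avoiding the first $i$ variables. For an $r$-set $e\subset W$, all other $r$-subsets of $W$ meet $W\setminus e$. The chain rule therefore gives
\[
H(\Phi[W]\mid W,\Pi)\ge\binom sr a_{i+s-r}=\binom sra_i-o(1).
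\]
Given $\Pi$, let $\Psi$ be the random formula whose parts $\Psi[e]$ are independent and have the same conditional laws as the $\Phi[e]$. By Pinsker's inequality, the conditional laws of $\Phi[W]$ and $\Psi[W]$ are at expected total variation distance $o(1)$. Thus $\PP(\Psi[W]\notin\cP)=o(1)$. Choose $\delta\to0$ so slowly that this probability is $o(\delta^{\binom sr})$ for each fixed $s$.

Given $\Pi$, let $\cF_e$ consist of the values of $\Phi[e]$ with conditional probability at least $\delta$, and their subsets. This defines a template $T$. If $T[W]$ has a realization outside $\cP$, then $\Psi[W]\notin\cP$ with conditional probability at least $\delta^{\binom sr}$. So the expected proportion of such $W$ is $o(1)$.

For every value of $\Pi$ and every $e$, we have $\Phi[e]\in\cF_e$ with conditional probability $1-O(\delta)$. This gives (ii). Since $\Pi$ reveals only $o(n^r)$ bits, it also gives $\E h(T)\ge\log|\cA_n|-o(n^r)$. As $h(T)=O(n^r)$, we can fix a value of $\Pi$ such that (i) holds and, for each fixed $s$, only $o(n^s)$ sets $W$ have a realization outside $\cP$.

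Finally we use supersaturation \cite{ES}: for fixed $m$, a $t$-partite $t$-graph on $n$ vertices with $\Omega(n^t)$ edges contains $\Omega(n^{mt})$ complete $t$-partite subgraphs with parts of size $m$. If (iii) failed, then along a subsequence one inadmissible template would be induced by $\Omega(n^t)$ ordered $t$-tuples. Then $\Omega(n^{mt})$ sets of size $mt$ would contain its $m$-fold blow-up. For large $m$ these sets have realizations outside $\cP$, a contradiction.
\end{proof}

By (iii), if $t\to\infty$ slowly enough, then a random $t$-set still induces an admissible template with probability $1-o(1)$. We call it a {\em sample} of $T_n$. By Chebyshev's inequality, with probability $1-o(1)$ the average of a given bounded function of $r$-sets changes by $o(1)$ on passing to the sample.

\section{Proof of Theorem \ref{stab}}\label{secstab}

In this section there is no root, and $\cP$ is the class of minimal formulas. Our goal is the following extremal result.

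\begin{lemma}\label{extremal}
Let $T$ be an admissible template on $t$ variables, and put $L=(q-1)t+k+1$. Then $h(T)\le L^k/k!$. If $t\to\infty$ and $h(T)\ge(1-o(1))L^k/k!$, then some assignment meets only $o(t^k)$ possible clauses.
\end{lemma}

\subsection{Backgrounds}

For a ridge $\rho$ and a variable $v$ outside it, let $\cD(\rho,v)$ consist of the sets $S$ of literals of $v$ for which $\{\rho+x:x\in S\}$ is a realization of $T$.

\begin{lemma}\label{background}
For each possible clause $c$ there are sets $Z_v$ of literals of $v$, one for each variable $v$ outside $c$, whose union $Z$ has the following properties.
\begin{itemize}
\item[(B1)] A possible clause contained in $c\cup Z$ has at most one literal in $Z$.
\item[(B2)] $Z_v$ cannot be covered by choosing one set $S_\rho\in\cD(\rho,v)$ for each ridge $\rho$ of $c$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a realization of a blow-up. Keep one copy of each variable of $c$, and include the clause $c$. For every other variable $v$ and every choice of the sets $S_\rho$, take a group of $m$ copies of $v$. For each copy in the group, include the clauses $\rho+x$ with $x\in S_\rho$. On each $k$-set with at least two variables outside $c$, choose an allowed set of clauses uniformly and independently.

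Let $c'$ be a possible clause with at least two variables outside $c$, and select at least $m/q$ copies of each of these variables. The probability that no copy of $c'$ appears on the selected copies is $2^{-\Omega(m^2)}$, and there are $2^{O(m)}$ selections. So for large $m$ we may assume that this never happens.

Take a witness for $c$. From each group of copies of $v$ pick a most frequent value, and let $Z_v$ consist of the corresponding literals. The previous paragraph gives (B1). The literal picked from a group lies in none of that group's sets $S_\rho$, which gives (B2).
\end{proof}

Shrink each $Z_v$ until it is minimal subject to (B2). We call the resulting set $Z=Z(c)$ the {\em background} of $c$, and the non-empty sets $Z_v$ its {\em lines}. The {\em excess} of $c$ is $b=\sum_v(|Z_v|-1)$.

Consider a line of size $z$. For a ridge $\rho$ of $c$, let $D_\rho\ge1$ be the number of subsets of the line that lie in $\cD(\rho,v)$. The complement of a set counted by $D_\rho$ is not counted by any other $D_{\rho'}$, so
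\begin{equation}\label{cross}
D_\rho+D_{\rho'}\le2^z\qquad(\rho\ne\rho').
\end{equation}
In particular, if $Z_v=\{x\}$, then no clause $\rho+x$ is possible. If $z=2$, then by minimality each of the two literals forms a possible clause with some ridge, and by (B2) only one ridge can be involved. Hence
\begin{equation}\label{two}
\text{if $z=2$, then one $D_\rho$ equals $3$ and the others equal $1$.}
\end{equation}

\subsection{Weights}

Choose $F\in\cF_e$ uniformly. For an ordering of the clauses on $e$, consider the entropy of the indicator of $c\in F$ conditional on the indicators of the earlier clauses. Let the {\em weight} $\eta(c)\in[0,1]$ be the average of this quantity over all orderings. Only possible clauses have positive weight, and $\sum_c\eta(c)=h(T)$. The total weight of a set of clauses on $e$ is at most the joint entropy of their indicators. Thus on each line
\begin{equation}\label{lineweight}
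\sum_{x\in Z_v}\eta(\rho+x)\le\log D_\rho .
\end{equation}

Suppose that $Z_v=\{x,x'\}$, and let $p=\PP(\rho+x'\in F)$. The clauses $\rho+x$ and $\rho+x'$ never occur together. So $\eta(\rho+x)\le1-p/2$, and the two weights sum to at most $H(p)+1-p$, where $H(p)$ is the binary entropy. Since $H(p)-2p\le\log(5/4)$,
\begin{equation}\label{skew}
3\eta(\rho+x)+\eta(\rho+x')\le3+\log(5/4)<3.322 .
\end{equation}

A {\em star} is a pair $(\rho,c)$, where $c$ is a possible clause and $\rho$ is one of its ridges. Its {\em members} are the possible clauses $\rho+x$ with $x\in Z(c)$, and its excess $b$ is that of $c$. A star is {\em light} if its members have total weight at most $4b/3$, and {\em heavy} otherwise.

List the light stars in order of non-increasing excess, followed by the heavy stars. A possible clause is {\em primary} if it is a member of no star. Otherwise it is {\em secondary}, and its {\em owner} is the first star of which it is a member. For a secondary clause $c$ put
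\[
\alpha(c)=\begin{cases}\eta(c)&\text{if the owner of $c$ is light,}\\[2pt]
\min\{(1+\eta(c))/2,\ 1.15\,\eta(c)\}&\text{if it is heavy.}\end{cases}
\]
Then $\eta\le\alpha\le1$, and $\alpha=\eta$ on all members of a light star. The {\em load} of a set of secondary clauses is the sum of their values $\alpha$.

The increase from $\eta$ to $\alpha$ will make up for a loss at heavy stars. The next lemma shows that the primary clauses can afford it, and the one after that shows that it is large enough.

\begin{lemma}\label{load}
Let $c$ be a possible clause with excess $b$, and let $u_1,\dots,u_k$ be the loads of its $k$ stars. Then $\sum_iu_i\le kb$, and $u_i\le1.8b$ for each $i$.
\end{lemma}

\begin{proof}
A line of size $z$ contributes to $u_i$ nothing if $z=1$, at most $(2+\log3)/2<1.8$ if $z=2$, and at most $z\le1.8(z-1)$ if $z\ge3$. This proves the second claim.

Let $w_i$ be the total weight of the $i$th star. By \eqref{cross} we have $D_\rho D_{\rho'}\le4^{z-1}$, so $w_i+w_j\le2b$ for $i\ne j$. This proves the first claim when all $k$ stars are light.

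Suppose that the first star is heavy. Then the others are light, with $u_i=w_i\le b$, so it suffices to show that $u_1+w_2\le2b$. On a line of size $z\ge2$, write $D_1,D_2$ for the values of $D_\rho$ at the first two ridges. We claim that
\[
D_1^5D_2^4\le2^{10z-12}.
\]
For $z=2$ this follows from \eqref{two}, as $3^5<2^8$. For $z=3$ we have $D_1+D_2\le8$, and the largest values are $4^9=2^{18}$ and $5^53^4<2^{18}$. For $z\ge4$ the left side is at most $2^z4^{4(z-1)}\le2^{10z-12}$.

By \eqref{lineweight}, the line therefore contributes at most
\[
\frac z2+\frac54\log D_1+\log D_2\le3(z-1)
\]
to $u_1+w_2+\frac34w_1$. So $u_1+w_2+\frac34w_1\le3b$, and the claim follows because $\frac34w_1>b$.
\end{proof}

\begin{lemma}\label{owned}
Consider a star of excess $b$. Let $w$ and $u$ be the weight and the load of the clauses it owns, and let $u'$ be the load of its other members. Put $b'=b-u'/2$. Then $b'\ge b/10$, $u\le1.8b'$, and
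\[
w\le\min\left\{u,\ \tfrac35u+\tfrac8{15}b'\right\}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $u+u'\le1.8b$, and $w\le u$ is clear. If the star is light, then $u+u'\le4b/3$. So $u\le4b'/3$, and the minimum equals $u$.

If the star is heavy, we must show that $w-\frac35u+\frac4{15}u'\le\frac8{15}b$. An owned clause of weight $\eta$ contributes
\[
\psi(\eta)=\max\{0.7\eta-0.3,\ 0.31\eta\}\le0.4
\]
to the left side. Any other member contributes at most $\frac4{15}\cdot1.15\eta\le\psi(\eta)$. So it is enough to check that the values $\psi(\eta)$ on a line of size $z$ sum to at most $\frac8{15}(z-1)$. This is clear for $z=1$ and for $z\ge4$.

Let $z=3$. If some weight is at most $10/13$, then the sum is less than $0.8+0.24$. Otherwise it is at most $0.7\log7-0.9<1.066$. Both bounds are less than $16/15$.

Let $z=2$, with weights $\eta$ and $\eta'$, so that $\eta+\eta'\le\log3<1.585$. Up to symmetry, the sum is $0.7(\eta+\eta')-0.6$, or $0.31(\eta+\eta')$, or
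\[
0.7\eta+0.31\eta'-0.3=0.195(3\eta+\eta')+0.115(\eta+\eta')-0.3 .
\]
Using \eqref{skew} for the last one, each of these is less than $0.531<8/15$.
\end{proof}

\subsection{A random ordering of the literals}

Let $\xi$ equal $1$ with probability $1/k$, and otherwise be uniform on $[0,1]$. For $x\ge0$ and $0\le y<1$ define
\[
V(x,y)=x\,\E(1-y+x\xi)^{-k}=\frac1k\left(\frac1{(1-y)^{k-1}}-\frac{1-y}{(1-y+x)^k}\right).
\]
We will also use the inequality
\begin{equation}\label{convex}
(1+x)^{-k}\ge1-kx+x^2\qquad(-1<x\le1).
\end{equation}
It is easily checked for $k=2$, and Bernoulli's inequality extends it to larger $k$.

\begin{lemma}\label{calculus}
If $0\le x\le1.8y$, then $V(x,y)\ge(1+y^2/250)\min\{x,\ \frac35x+\frac8{15}y\}$.
\end{lemma}

\begin{proof}
The function $V$ is concave in $x$ and vanishes at $x=0$. So it is enough to check $x=4y/3$ and $x=1.8y$. The first case follows from \eqref{convex}, since $\E\xi\le3/4$ and $\E(4\xi/3-1)^2\ge7/54$.

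In the second case it suffices to show that $V(x,y)\ge0.9x$, because $1.62>1.004\,(1.08+8/15)$. For $k=2$ we have $V/x=(1-0.1y)/((1-y)(1+0.8y)^2)$, and
\[
1-0.1y-0.9(1-y)(1+0.8y)^2=0.576\,y(y-0.3)^2+(1.2096y^2-0.69184y+0.1).
\]
The last quadratic has negative discriminant, so the expression is positive.

Let $k\ge3$. Let $\xi_3$ have the law of $\xi$ for $k=3$, and put $X=1.8\xi_3-1$ and $s=ky/2$. As $\xi_3$ stochastically dominates $\xi$,
\[
V/x\ge\E(1+yX)^{-k}\ge\E e^{-kyX}\ge\E\max\{1-sX,0\}^2 .
\]
Here $X\le0.8$, $\E X=0.2$ and $\E X^2=0.4$. The last expectation is convex in $s$ and equals $1-0.4s+0.4s^2$ on $[0,1.25]$. Its minimum is therefore $0.9$.
\end{proof}

Let the $qt$ literals arrive at independent exponential times of mean one. Independently, make each secondary clause $c$ {\em active} with probability $\alpha(c)$. A clause is {\em completed} when its last literal arrives. We define one event for each primary clause and one for each star.
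\begin{itemize}
\item For a primary clause $c$, the event $E_c$ says that when $c$ is completed, all literals that have arrived lie in $c\cup Z(c)$, and no active clause was completed strictly earlier.
\item For a star $\sigma=(\rho,c)$, the event $E_\sigma$ says that some active clause owned by $\sigma$ is completed at a moment when all literals that have arrived lie in $\rho\cup Z(c)$, and no active clause was completed strictly earlier.
\end{itemize}

\begin{lemma}\label{events}
These events are pairwise disjoint. In the notation of Lemmas \ref{load} and \ref{owned} respectively,
\begin{align}
\frac{L^k}{k!}\PP(E_c)&\ge1+\frac1k\sum_{i=1}^k\left(\frac{u_i-b}L\right)^2,\label{primary}\\
\frac{L^k}{k!}\PP(E_\sigma)&\ge\left(1+\frac{b^2}{25000L^2}\right)w.\label{star}
\end{align}
\end{lemma}

\begin{proof}
Suppose that two of the events hold, with clauses $c_1$ and $c_2$, and that $c_1$ is completed no later than $c_2$. These clauses are distinct. By (B1), $c_1$ is a member of the star defining the second event, or of a star of $c_2$ if $c_2$ is primary. So $c_1$ is secondary, and hence active. It follows that $c_1$ and $c_2$ are completed together. By symmetry $c_2$ is secondary too, and each clause is a member of the other's owner. This is impossible for distinct owners.

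For the estimates, note that a given member $\rho+x$ is active and has $x$ arriving by time $\theta$ with probability $\alpha(1-e^{-\theta})\le1-e^{-\alpha\theta}$. Also, the joint density of $k$ arrival times with maximum $\theta$ is at least $e^{-k\theta}$.

Let $c$ be primary. There are $(q-1)t-b$ literals outside $c\cup Z(c)$. Suppose that none of them arrives before $c$ is completed, and that $\ell$ is the last literal of $c$. Then only members of the star $(c-\ell,c)$ can be completed earlier. Hence
\[
\PP(E_c)\ge\sum_i\int_0^\infty\theta^{k-1}e^{-\theta(L-b+u_i)}\,d\theta=(k-1)!\sum_i(L-b+u_i)^{-k}.
\]
Now \eqref{primary} follows from \eqref{convex} and Lemma \ref{load}.

For a star, we sum over the owned clause $\rho+x$ whose literal $x$ arrives first among those of the active owned clauses. We require that none of the $(q-1)t-b+1$ literals outside $\rho\cup Z(c)$ arrives before $\rho+x$ is completed. If $x$ arrives after all of $\rho$, we also require that $x$ is first among the literals of all active members. If not, nothing more is needed, since every possible clause in $\rho\cup Z(c)$ contains $\rho$.

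Let $\theta$ be the completion time and $s\theta$ the arrival time of $x$. Integrating over $\theta$ gives
\[
\PP(E_\sigma)\ge(k-1)!\,u\left((L-b+u+u')^{-k}+(k-1)\int_0^1(L-b+su)^{-k}\,ds\right).
\]
By convexity, the right side does not increase if we replace $u'$ by $u'/k$ in the first term and $su$ by $su+u'/k$ in the second. As $u'/k\le u'/2$, we obtain
\[
\frac{L^k}{k!}\PP(E_\sigma)\ge L\,V(u/L,\,b'/L).
\]
Lemmas \ref{owned} and \ref{calculus} now give \eqref{star}.
\end{proof}

\subsection{The case of near equality}

\begin{proof}[Proof of Lemma \ref{extremal}]
Summing \eqref{primary} and \eqref{star} gives $h(T)\le L^k/k!$. Suppose that $h(T)\ge(1-o(1))L^k/k!$.

\medskip
{\em Step 1: most of the weight has small excess.} Fix $\eps>0$. By \eqref{star}, the clauses whose owners have excess at least $\eps L$ have total weight $o(t^k)$.

Now consider the primary clauses with $b\ge\eps L$. By \eqref{primary}, all but $o(t^k)$ of them have $|u_i-b|\le b/4$ for all $i$. The stars of such a clause are light and have weight at least $\eps L/2$. By the order of our list, all their members have owners of excess at least $\eps L$. By the previous paragraph, only $o(t^{k-1})$ ridges carry such a star. So there are $o(t^k)$ primary clauses with $b\ge\eps L$.

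Let $\eps\to0$ slowly. Let $\cC$ consist of the primary clauses of excess less than $\eps L$ and the secondary clauses whose owners have excess less than $\eps L$. Since weights are at most one, $|\cC|\ge(1-o(1))L^k/k!$.

For $c\in\cC$, take the background of $c$ if $c$ is primary, and that of its owner otherwise. Let $Y(c)$ be the union of its lines of size one. Then $Y(c)$ consists of literals of $t-o(t)$ distinct variables, it is disjoint from $c$, and
\begin{equation}\label{setpair}
\text{$c$ is the only possible clause contained in $c\cup Y(c)$.}
\end{equation}

\medskip
{\em Step 2: neighboring clauses have nearly the same $Y(c)$.} Let $A_c$ be the event that $c$ is completed before any literal outside $c\cup Y(c)$ arrives. By \eqref{setpair} these events are disjoint. Each has probability $(1+o(1))k!/L^k$, so with probability $1-o(1)$ one of them holds.

For $c\in\cC$ and a literal $x\notin c\cup Y(c)$, call $(c,x)$ {\em faulty} if $c-\ell+x\notin\cC$ for some $\ell\in c$. Suppose that the first $k$ literals to arrive form this set $c-\ell+x$, and that $\ell$ arrives next. Then no $A_{c'}$ holds, since otherwise $c+x\subset c'\cup Y(c')$, which forces $c'=c$ and $x\in Y(c)$. Hence there are $o(t^{k+1})$ faulty pairs. Choose $\cC'\subset\cC$ with $|\cC\setminus\cC'|=o(t^k)$ such that each clause of $\cC'$ is in $o(t)$ faulty pairs.

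Suppose that $c\in\cC$, $x\notin c\cup Y(c)$ and $c'=c-\ell+x\in\cC'$. For $y\in Y(c)$, the set $c'-x+y$ is not in $\cC$, by \eqref{setpair}. So either $y\in Y(c')$ or $(c',y)$ is faulty. It follows that $|Y(c)\triangle Y(c')|=o(t)$.

\medskip
{\em Step 3: a common set.} Choose $c_0=\{\ell_1,\dots,\ell_k\}\in\cC'$ and literals $x_1,\dots,x_k$ uniformly and independently. Put $c_i=c_{i-1}-\ell_i+x_i$. Each $c_i$ takes any given value with probability $O(t^{-k})$, and $x_i$ is independent of $c_0,\dots,c_{i-1}$. So with probability $1-o(1)$ all these $2k$ literals are distinct, no $c_i$ lies in $\cC\setminus\cC'$, and no pair $(c_{i-1},x_i)$ is faulty.

By Step 2 and induction on $i$, the following then holds with probability $1-o(1)$: if $x_1,\dots,x_i\notin Y(c_0)$, then $c_i\in\cC'$ and $|Y(c_i)\triangle Y(c_0)|=o(t)$. Thus for some $Y=Y(c_0)$, all but $o(t^k)$ of the $k$-sets of literals outside $Y$ are clauses $c\in\cC$ with $|Y(c)\triangle Y|=o(t)$.

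Take a random $k$-set of literals that meets $Y$, and extend its part outside $Y$ randomly to a $k$-set $c$ outside $Y$. With probability $1-o(1)$ we have $c\in\cC$ and the original set lies in $c\cup Y(c)$. By \eqref{setpair} it is then not a possible clause. So $Y$ meets $o(t^k)$ possible clauses, and so does any assignment containing $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Suppose that the theorem fails for some $\eps$. Then along a subsequence the family $\cA_n$ of minimal formulas with no such assignment has $\log|\cA_n|\ge N-o(n^k)$. Apply Lemma \ref{template}.

For a template on $m$ variables, define the degree of a literal as the number of possible clauses containing it, divided by $\binom{m-1}{k-1}$. Let $\mu$ be the average, over the variables, of the least degree of one of their literals. By Chebyshev's inequality, the degree of a sampled literal changes by $o(1)$ in probability on passing to a sample. Hence so does $\mu$.

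A typical sample of $T_n$ is admissible and has entropy at least $(1-o(1))L^k/k!$. By Lemma \ref{extremal} it has $\mu=o(1)$. So $T_n$ has $\mu=o(1)$, which means that some assignment meets only $o(n^k)$ of its possible clauses. By Lemma \ref{template}(ii), this assignment meets $o(n^k)$ clauses of $\Phi_n\in\cA_n$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{binary}}\label{secclean}

\subsection{Obstructions}

Fix a typing with at most $n/2$ non-simple variables. Rename values so that every simple variable has safe value $0$. Let $\tau$ be a set of $j$ variables, where $1\le j\le k$. The {\em link} of $\tau$ in a formula is the set of its clauses that involve all variables of $\tau$.

By an {\em $s$-set} we now mean a set $W$ of $s$ simple variables outside $\tau$. We call $W$ an {\em obstruction} if we can choose standard sets on the $k$-subsets of $\tau\cup W$ not containing $\tau$ which, together with the part of the link inside $\tau\cup W$, form a non-minimal formula. A set of simple variables containing an obstruction is again an obstruction.

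\begin{lemma}\label{sunflower}
Suppose that the part of the link inside $\tau\cup W$ contains clauses $\pi\cup S_0,\dots,\pi\cup S_k$, where the $S_i$ are non-empty sets of zero literals on pairwise disjoint subsets of $W$. Then $W$ is an obstruction.
\end{lemma}

\begin{proof}
Add all zero-free clauses on $W$. A witness for $\pi\cup S_0$ must give a non-zero value to a variable of each of $S_1,\dots,S_k$. It then contains one of the added clauses.
\end{proof}

\begin{lemma}\label{large}
Let $j\ge2$ and $s=k(k+1)$. For every $\eps>0$ there is a $\gamma>0$ such that, for large $n$, if $\tau$ lies in at least $\eps n^{k-j}$ defects, then at least a proportion $\gamma$ of the $s$-sets are obstructions.
\end{lemma}

\begin{proof}
First let $k\ge3$, and put $r=k-j$. All variables are simple, so each defect carries a clause with a zero literal.

Suppose that a clause $c$ of the link has a zero on $\tau$. We claim that every $s$-set $W$ containing the other variables of $c$ is an obstruction. Add all zero-free clauses on $\tau\cup W$ that miss a variable of $\tau$. Extend the non-zero literals of $c$ to an added clause $c'$, using variables of $W$ not in $c$. A witness for $c'$ has no further non-zero literal $\ell$. Indeed, since $j\ge2$, we could replace a literal of $c'$ by $\ell$ and still miss a variable of $\tau$. So the witness contains $c$, which proves the claim.

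We are done if half of the defects through $\tau$ carry such a clause. Otherwise, for some $m\ge1$, there are $\Omega(n^r)$ clauses $\pi\cup S$ in the link, where $S$ consists of $m$ zero literals outside $\tau$. Here the implicit constants depend on $\eps$. Then $\Omega(n^{r-m})$ choices of $\pi$ have $\Omega(n^m)$ choices of $S$ each. This gives $\Omega(n^{r+km})$ configurations as in Lemma \ref{sunflower}. Each has $r+km\le s$ variables outside $\tau$, and the result follows.

Now let $k=2$, so that $\tau=\{u,v\}$ is a defect. We show that any two simple variables outside $\tau$ form an obstruction. Let $\ell$ and $\ell'$ be non-zero literals of these two variables.

Suppose that the link has a clause $\{(u,a),(v,a')\}$ with both values essential. Choose $S\in\cD_u$ with $S+a\notin\cD_u$, so that $S'=Q\setminus(S+a)\in\cD_u$. Let $\ell$ forbid the values $S$ of $u$, and let $\ell'$ forbid $S'$. Together they force $u=a$. In the same way let them force $v=a'$. These choices are standard, and if we add the clause $\{\ell,\ell'\}$, it has no witness.

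Otherwise (S1) fails, say because a literal $x$ of $u$ forbids a set $S\notin\cD_v$. Then $S$ contains an essential value, so $x$ is not essential. Let $\ell$ forbid the values $Q\setminus S\in\cD_v$ of $v$, and add the clause $\{\ell,x\}$. These choices are standard, and $\{\ell,x\}$ has no witness.
\end{proof}

\subsection{Bad variables}

\begin{lemma}\label{single}
For every $\eps>0$ there are $s\ge k$ and $\gamma>0$ such that the following holds for large $n$. Suppose that at most $\gamma n$ variables are non-simple, and let $\tau=\{v\}$. Consider the links that have at least $\eps n^{k-1}$ defects whichever type is given to $v$, and for which less than a proportion $\gamma$ of the $s$-sets are obstructions. The number of such links is at most
\[
2^{(q-1)^k\binom{n-1}{k-1}-\gamma n^{k-1}}.
\]
\end{lemma}

\begin{proof}
If not, take counterexamples with $s,n\to\infty$ and $\gamma\to0$. Delete the non-simple variables other than $v$. This changes the number of defects, and the logarithm of the number of links, by $o(n^{k-1})$.

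Apply Lemma \ref{template} with root $v$, where $\cP$ consists of the links that are minimal even after all zero-free clauses on the non-root variables are added. Passing to a sample, we obtain an admissible template $T$ on $t\to\infty$ variables with
\[
h(T)\ge(1-o(1))(q-1)^k\binom t{k-1}.
\]
Moreover, for each type of $v$, there are $\Omega(t^{k-1})$ sets $e$ for which $\cF_e$ has a non-standard member.

By Lemma \ref{sunflower}, applied to a blow-up, no possible clause has a zero outside $v$. For a zero-free ridge $\rho$ on the non-root variables, regard $\cD(\rho)=\cD(\rho,v)$ as a family of subsets of $Q$. Then $h(T)\le\sum_\rho\log|\cD(\rho)|$, so the average of $\log|\cD(\rho)|$ is at least $q-1-o(1)$.

Every added clause $c$ has a witness. Hence $Q$ cannot be covered by choosing one member of $\cD(\rho)$ for each ridge $\rho$ of $c$. Call two ridges adjacent if their union is a clause. For adjacent ridges we get $|\cD(\rho)|+|\cD(\rho')|\le2^q$. The adjacency graph is regular and the sizes are integers, so almost all adjacent pairs have both sizes equal to $2^{q-1}$. Such a pair is dual, in the sense that
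\[
\cD(\rho')=\{S:Q\setminus S\notin\cD(\rho)\}.
\]

By symmetry, all edges of the adjacency graph lie in the same positive number of triangles. So almost every edge lies in a triangle of dual pairs, and in such a triangle the three families are equal. Two random ridges on disjoint variables are joined by a path of $k-1$ uniformly distributed edges, obtained by exchanging literals one at a time. Therefore a single family $\cD$ equals $\cD(\rho)$ for almost all $\rho$.

This family has $2^{q-1}$ members, and it occurs at all $k$ ridges of some clause, so it is a type. If we give $v$ this type, then for almost all $e$ every member of $\cF_e$ is standard. This is a contradiction.
\end{proof}

\subsection{Removing the defects}

\begin{proof}[Proof of Theorem \ref{clean}]
Put $\eps_k=1$. For $j=k,\dots,1$, let $s_j$ and $\gamma_j$ be given by Lemma \ref{large} or Lemma \ref{single} with $\eps=\eps_j$. Then choose $\lambda_j>0$ sufficiently small in terms of $s_j$ and $\gamma_j$, with $\lambda_j\le\lambda_{j+1}$ if $j<k$, and put $\eps_{j-1}=\lambda_j\eps_j$.

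\medskip
{\em Cores.} Let $\Phi$ be one of the formulas to be counted. A set $\tau$ of at most $k$ variables is {\em bad} if it lies in at least $\eps_{|\tau|}n^{k-|\tau|}$ defects. A {\em core} is an inclusion-minimal bad set. The empty set is not bad, and every defect contains a core.

If $\kappa$ is not bad and $|\kappa|=i<l$, then double counting shows that
\begin{equation}\label{sparse}
\text{$\kappa$ lies in at most $2^k\lambda_{i+1}n^{l-i}$ cores of size $l$.}
\end{equation}
Two distinct cores meet in a proper subset of both. So if $\tau$ is a core of size $j$ and $W$ is a random $s$-set with $s\le s_j$, then \eqref{sparse} gives
\begin{equation}\label{isolated}
\PP(\tau\cup W\text{ contains another core})=O(\lambda_js_j^k).
\end{equation}

A core of size $j$ is {\em wild} if at least a proportion $\gamma_j$ of the $s_j$-sets are obstructions, and {\em tame} otherwise. By Lemma \ref{large}, tame cores are single variables.

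The {\em trace} of $\Phi$ is the list of its cores and their links. A $k$-set of variables is {\em open} if it contains no core. Open sets are not defects. Fix a trace, and complete it to a formula by choosing a member of $\cS_e$ uniformly and independently for each open $e$. Let $p$ be the probability that the result is minimal. At most $p\prod_{e\text{ open}}|\cS_e|$ of our formulas have this trace.

\medskip
{\em Tame cores.} Let $v$ be a tame core. By \eqref{isolated} and $\eps_0\le\lambda_1$, all but a proportion $O(\lambda_1s_1^k)$ of the $k$-sets through $v$ contain no other core and no other non-simple variable. These sets are not open, and they have $\log|\cS_e|=(q-1)^k$. Therefore
\begin{equation}\label{tame}
\prod_{e\text{ open}}|\cS_e|\le2^{M(\bD)}\prod_{v\text{ tame}}2^{-(q-1)^k\binom{n-1}{k-1}+\gamma_1n^{k-1}/2}.
\end{equation}
Since $\bD$ is optimal, changing the type of $v$ does not reduce the number of defects through $v$. So Lemma \ref{single} applies. The factor for $v$ in \eqref{tame}, summed over all its possible tame links, is at most $2^{-\gamma_1n/2}$.

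\medskip
{\em Wild cores.} A {\em $j$-test} is a pair $(\tau,W)$, where $\tau$ is a wild core of size $j$ and $W$ is an obstruction of size $s_j$ such that $\tau\cup W$ contains no other core. Its {\em support} consists of the $k$-subsets of $\tau\cup W$ that do not contain $\tau$. All of these are open. By \eqref{isolated}, a proportion at least $\gamma_j/2$ of the $s_j$-sets form a test with any given wild core of size $j$.

Take a maximal family of $j$-tests with pairwise disjoint supports. Let $\nu_j$ be its size, and let $U_j$ be the union of the supports. Each test excludes one choice of standard sets on its support, so
\[
p\le\Bigl(1-2^{-q^k\binom{s_j+k}k}\Bigr)^{\nu_j},\qquad|U_j|\le\binom{s_j+k}k\nu_j .
\]

The support of every $j$-test meets $U_j$. A $k$-set $e$ lies in the support of at most $n^{s_j-k+|e\cap\tau|}$ tests with core $\tau$. Hence each wild core of size $j$ has a proper subset $\kappa$ that lies in at least $a_jn^{k-|\kappa|}$ members of $U_j$, where $a_j>0$ depends only on $k$, $s_j$ and $\gamma_j$. Choose one such subset for each wild core of size $j$, and let $\cR_j$ be the set of chosen subsets. Then
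\[
\omega_j:=\sum_{\kappa\in\cR_j}n^{k-|\kappa|}\le2^k|U_j|/a_j .
\]
Thus $p\le2^{-\beta_j\omega_j}$ for each $j$, where $\beta_j>0$ depends only on $q$, $k$, $s_j$ and $\gamma_j$. Consequently
\begin{equation}\label{wild}
p\le\prod_{j=1}^k2^{-\beta_j\omega_j/k}.
\end{equation}

If there is a wild core of size $j$, then $\omega_j\ge n$. We count the choices for these cores and their links when $\omega_j=\omega$.
\begin{itemize}
\item The family $\cR_j$ has at most $\omega/n$ members, so it can be chosen in $2^{o(\omega)}$ ways.
\item At most $\omega n^{j-k}$ sets of size $j$ contain a member of $\cR_j$. By \eqref{sparse}, at most $2^k\lambda_j\omega n^{j-k}$ of them are cores. So the wild cores can be chosen in at most $2^{H(2^k\lambda_j)\omega}$ ways.
\item Each link has at most $2^{q^kn^{k-j}}$ choices, which gives at most $2^{(2q)^k\lambda_j\omega}$ choices in all.
\end{itemize}
Since $\lambda_j$ is sufficiently small, the product of these bounds is at most $2^{\beta_j\omega/(2k)}$.

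\medskip
{\em Summation.} Every trace that occurs has at least one core. By \eqref{tame} and \eqref{wild}, the number of formulas is at most
\[
2^{M(\bD)}\left[\bigl(1+2^{-\gamma_1n/2}\bigr)^n\prod_{j=1}^k\Bigl(1+\sum_{\omega\ge n}2^{-\beta_j\omega/(2k)}\Bigr)-1\right]=2^{M(\bD)-\Omega(n)}.\qedhere
\]
\end{proof}

\subsection{Completing the proofs}

Let $\eps_0$ be as in Theorem \ref{clean}, and choose $\eps>0$ much smaller. By Theorem \ref{stab}, all but $2^{N-\Omega(n^k)}$ minimal formulas have at most $\eps n^k$ defects in an optimal typing.

Suppose that this typing has more than $\eps_0n$ non-simple variables. Then $k=2$ and $M(\bD)\le N-\eps_0^2n^2$ for large $n$. There are $2^{O(n)}$ typings, and the defects and their clauses can be chosen in at most $2^{(H(\eps)+q^2\eps)n^2}$ ways. So there are $2^{N-\Omega(n^2)}$ formulas of this kind.

Each remaining minimal formula is either standard or counted in Theorem \ref{clean}. Since $S(n)\ge2^N$, summing over the typings gives
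\[
f_{q,k}(n)\le\bigl(1+2^{-\Omega(n)}\bigr)S(n).
\]
Together with Lemma \ref{lower}, this proves both asymptotic formulas. It also shows that all but an exponentially small proportion of the $(q,k)$-functions are defined by standard formulas. For $k\ge3$ standard formulas are unate and $S(n)=q^n2^N$, so Theorem \ref{main} follows.

Finally, let $k=2$ and $q\ge3$. Every non-simple type has $z\ge3$, and some have $z=3$. So the typings with exactly $m$ non-simple variables contribute
\[
q^n2^N\binom nm2^{-4\binom m2+O(m)}=q^n2^N\,2^{m\log n-2m^2+O(m\log(m+1))}
\]
to $S(n)$. The sum over $m$ is $q^n2^N2^{(1/8+o(1))\log^2n}$, and it is dominated by the terms with $m=(1/4+o(1))\log n$. There are at most $q^n2^N$ unate functions, so Theorem \ref{binary} follows. \qed

\end{document}
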